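\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}{Question}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\IMTT}{\mathrm{IMTT}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tred}{\leq_{\mathrm T}}
\newcommand{\nTred}{\nleq_{\mathrm T}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Lift}{Lift}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1:}~\textit{#2}}
\newcommand{\construction}{\medskip\noindent\textbf{Construction.}~}
\newcommand{\verification}{\medskip\noindent\textbf{Verification.}~}

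\begin{document}

\title[Tree theorems and infinite products]{Milliken-type theorems and products of infinitely many trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laver proved in 1984 that the perfect subtree form of the Halpern--L\"auchli theorem holds for products of infinitely many trees. We determine what happens to its two stronger forms. The strong subtree form holds for every infinite sequence of finitely branching trees, as do Milliken's tree theorem in every height and its Borel version. The dense matrix form is false.

The positive results come from a general theorem. For any family of subtrees satisfying five structural axioms, the infinite tree theorem in all heights is equivalent to a finite pigeonhole principle. When it holds, it is automatically effective: each computable instance of height $n$ has a solution below every PA degree over $\emptyset^{(n)}$, and height $1$ admits cone avoidance. This applies also to the Ramsey theorem for trees with a successor operation. Infinite products show that the resulting arithmetical bound is optimal for every $n$. In particular, Laver's theorem is provable in $\ACA_0$, does not imply $\ACA_0$, and is not provable in $\WKL_0$.
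\end{abstract}

\maketitle

\section{Introduction}

This paper concerns partition theorems for trees and the complexity of their solutions. Its starting point is the analysis of Milliken's tree theorem by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey~\cite{ACDMP}. We show that arithmetical solutions exist for structural reasons shared by a whole class of tree theorems. The same argument derives each infinite theorem in the class from a finite one, and we use this to prove a new partition theorem.

\subsection{Products of trees and Ramsey theory}

A \emph{tree} will be a non-empty, downward closed, finitely branching subset of $\omega^{<\omega}$ without leaves. We write $T(n)$ for its nodes of length $n$. A set $S\subseteq T$ is a \emph{strong subtree} with levels $a_0<a_1<\cdots$ if it lies on these levels, has one node on level $a_0$, and for each $j$, restriction is a bijection from $S\cap T(a_{j+1})$ onto the immediate successors in $T$ of the nodes of $S\cap T(a_j)$.

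The theorem of Halpern and L\"auchli~\cite{HL} is about finite colorings of $\bigcup_n\prod_{i<d}T_i(n)$, with $d$ finite. It has three standard forms. The first produces arbitrarily dense monochromatic matrices above a fixed tuple of nodes. The second, a consequence, produces strong subtrees, and is the pigeonhole principle behind Milliken's theorems~\cite{Mil79,Mil81}. The third produces only perfect subtrees. Laver extended this last form to $d=\omega$.

\begin{theorem}[Laver~\cite{Laver}]\label{thm:laver}
Let $T_0,T_1,\ldots$ be perfect trees, and $f$ a finite coloring of $\bigcup_n\prod_i T_i(n)$. There are an infinite $A\subseteq\omega$ and perfect trees $U_i\subseteq T_i$ such that $f$ is constant on $\bigcup_{n\in A}\prod_i U_i(n)$.
\end{theorem}

This leaves the question of whether the other two forms extend as well, to which we know of no answer in the literature. Regular trees such as $2^{<\omega}$ can be approached through variable words over increasing alphabets (see~\cite{HM,Kar}). Arbitrary trees carry no semigroup structure, a difficulty that Moore~\cite{Moore} points out already for finite $d$. We prove that the strong subtree form does extend.

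\begin{theorem}[Halpern--L\"auchli theorem for infinitely many trees]\label{thm:hl}
Let $T_0,T_1,\ldots$ be trees, and $f$ a finite coloring of $\bigcup_n\prod_i T_i(n)$. There are $a_0<a_1<\cdots$ and strong subtrees $S_i$ of $T_i$ with levels $a_i,a_{i+1},\ldots$, such that $f$ is constant on $\bigcup_j\prod_i U_i(a_j)$, where $U_i$ is the downward closure of $S_i$.
\end{theorem}

The roots cannot be placed on a common level. For binary trees, color a tuple $x$ on level $n$ by the parity of $\sum_{i<n}x_i(i)$. Then $S_i$ cannot split at level $i$.

Theorem~\ref{thm:hl} is the height $1$ case of a Milliken theorem for infinite products (Theorem~\ref{thm:product}). The dense matrix form, on the other hand, fails (Theorem~\ref{thm:dense}), so the usual route to strong subtrees is not available.

\subsection{Computable combinatorics}

In answer to a question of Dobrinen, it is shown in~\cite{ACDMP} that Milliken's theorem for finite products is provable in $\ACA_0$ in each height. The base case is that the Halpern--L\"auchli theorem is computably true, which comes from the dense matrix form. Other tree theorems have since been analyzed individually. Angl\`es d'Auriac, Liu, Mignoty, and Patey~\cite{ALMP}, and then Liu and Patey~\cite{LP}, treated the variable word theorems of Carlson and Simpson~\cite{CS}. Cholak, Dobrinen, and Towsner~\cite{CDT} treated the coding trees of the Henson graphs.

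We isolate five axioms on a family of subtrees, none of which mentions colorings, and call a family satisfying them a \emph{Milliken system}. Our main result, Theorem~\ref{thm:main}, says that the infinite tree theorem for such a system is equivalent to a finite pigeonhole principle, and that its computable instances then have arithmetical solutions. It can be used in both directions. For infinite products, the finite principle is easy and the infinite theorem is new. For trees with a successor operation~\cite{BCD}, the infinite theorem is known and we obtain bounds without examining its proof.

The closest earlier work is that of Liu and Patey~\cite{LP}, who proved that every PA degree over $\emptyset'$ computes solutions to the computable instances of the Ordered Variable Word theorem. Two ideas below are theirs (see also the account in Patey~\cite{Patey}). One is to carry finitely many stems at once, so that every continuation suits at least one of them. The other is to extend the stems along a finitely branching tree obtained by iterating a finite partition theorem. What we add is a form of the argument that needs no words, concatenation, or regularity, and that produces a prehomogeneous subtree for any height in a single step.

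\subsection{Plan of the paper}

Section~\ref{sec:defs} defines Milliken systems and states the general results. Section~\ref{sec:finite} makes the finite pigeonhole principle uniform, and Section~\ref{sec:main} proves the general results. Section~\ref{sec:products} treats infinite products, including the counterexample and the lower bounds. Section~\ref{sec:successor} treats trees with a successor operation. Section~\ref{sec:open} lists what remains open.

\section{Definitions}\label{sec:defs}

\subsection{Computability and reverse mathematics}

We follow the conventions of~\cite[Chapter~2]{ACDMP}. A problem admits \emph{cone avoidance} if, whenever $C\nTred Z$, each $Z$-computable instance has a solution $R$ with $C\nTred R\oplus Z$. Such a problem does not imply $\ACA_0$ over $\RCA_0$.

We use two basis theorems of Jockusch and Soare~\cite{JS1,JS2}. A non-empty $X$-computably bounded $\Pi^{0,X}_1$ class has a member $Y$ with $(X\oplus Y)'\Tred X'$, uniformly in an index for the class. If $C\nTred X$, it also has a member $Y$ with $C\nTred X\oplus Y$. Every set of PA degree over $X$ computes a member of each such class.

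\subsection{Forests and Milliken systems}

A \emph{forest} is a set $T$ partitioned into non-empty finite levels $T(0),T(1),\ldots$, in which each node of $T(n+1)$ has a parent in $T(n)$. We write $x|m$ for the ancestor of $x$ on level $m$.

For $F\subseteq T$, let $L(F)$ be the set of levels that $F$ meets, and let $\hgt(F)=|L(F)|$ be its \emph{height}. The \emph{initial part} $F\uh n$ consists of the nodes of $F$ on its first $n$ levels. For finite $F\neq\emptyset$, put
\[
\ell(F)=\max L(F),\qquad \tp(F)=F\cap T(\ell(F)),\qquad F^-=F\smallsetminus\tp(F).
\]
We set $\ell(\emptyset)=-1$. If $\ell(F^-)<m\leq\ell(F)$, let $F|m=F^-\cup\{x|m:x\in\tp(F)\}$.

\begin{definition}
Let $F,F'\subseteq T$ be finite and non-empty.
\begin{enumerate}
\item $F'$ is a \emph{lift} of $F$, written $F\sqsubseteq F'$, if $(F')^-=F^-$, $\ell(F')\geq\ell(F)$, and $x\mapsto x|\ell(F)$ is a bijection from $\tp(F')$ onto $\tp(F)$.
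\item If $F\sqsubseteq F'$, $E\subseteq F$, and $\ell(E)=\ell(F)$, then $E[F']$ is the lift of $E$ whose top is contained in $\tp(F')$.
\item A finite or infinite $G\subseteq T$ \emph{follows} $F$ if $F\sqsubseteq G\uh\hgt(F)$.
\end{enumerate}
\end{definition}

So a lift moves the top nodes upward without splitting them. The relation $\sqsubseteq$ is reflexive and transitive, and $E[F'][F'']=E[F'']$ when $F\sqsubseteq F'\sqsubseteq F''$.

\begin{definition}\label{def:system}
A \emph{Milliken system} on a forest $T$ is a family $\Sc$ of finite subsets of $T$, containing each $T\uh n$, together with a partial order $\leq$ on $\Sc$ that implies inclusion, such that the following hold for members of $\Sc$.
\begin{itemize}
\item[(M1)] $F\uh n\leq F$ for all $n$. If $E\leq F$ and $E\subseteq F\uh n$, then $E\leq F\uh n$.
\item[(M2)] If $E\leq F$, $m\in L(F)$, and $\ell(E^-)<m\leq\ell(E)$, then $E|m\leq F$ and $E|m\sqsubseteq E$.
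\item[(M3)] If $F\sqsubseteq F'$, then $E\mapsto E[F']$ maps $\{E\leq F:\ell(E)=\ell(F)\}$ onto $\{E'\leq F':\ell(E')=\ell(F')\}$.
\item[(M4)] Let $E,E'\leq H$ with $E\sqsubseteq E'$, and let $F$ be the initial part of $H$ with $\ell(F)=\ell(E)$. Then $E'=E[F']$ for some lift $F'\leq H$ of $F$.
\item[(M5)] If $E\leq H$, $m\in L(H)$, and $m>\ell(E)$, there is an $E'\leq H$ with $(E')^-=E$ and $\ell(E')=m$. It is unique when $m$ is the least level of $H$ above $\ell(E)$.
\end{itemize}
The system is \emph{$Z$-computable} if $Z$ computes $\Sc$, $\leq$, the parent map, and a list of $T(n)$ for each $n$.
\end{definition}

The finite strong subtrees of a tree, under inclusion, are the basic example. We call the members of $\Sc$ \emph{finite subtrees}, and we call $E'$ in (M5) a \emph{continuation} of $E$. An \emph{infinite subtree} is an infinite $S\subseteq T$ whose initial parts all lie in $\Sc$. We write $E\leq S$ if $E\leq S\uh n$ for some $n$, and $R\leq S$ if $R\uh n\leq S$ for all $n$. By passing to initial parts, (M1), (M2), (M4), and (M5) also hold inside infinite subtrees.

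Let $\Lift(F,G)$ be the set of lifts $F'$ of $F$ with $F'\leq G$, and $\Lift_N(F,G)$ the set of those with $\ell(F')=N$. Here we do not require $F\leq G$.

\subsection{Statements of theorems}

In the next definition, $S$ ranges over infinite subtrees and $F$ over non-empty initial parts of $S$.

\begin{definition}
A Milliken system satisfies:
\begin{enumerate}
\item the \emph{finite pigeonhole principle} if for all $S$, $F$, and $k\geq1$ there is an $N\in L(S)$ such that every $c:\Lift_N(F,S)\to k$ is constant on $\Lift_N(F,G)$ for some $G\leq S$ with $F\sqsubseteq G^-$ and $\ell(G)=N$;
\item the \emph{infinite pigeonhole principle} if for all $S$ and $F$, every finite coloring of $\Lift(F,S)$ is constant on $\Lift(F,R)$ for some infinite $R\leq S$ having $F^-$ as an initial part;
\item the \emph{Milliken property} if for all $S$, all $s<n$, and every finite coloring $f$ of the subtrees $E\leq S$ of height $n$, there is an infinite $R\leq S$ with $R\uh s=S\uh s$ such that, for $E\leq R$ of height $n$, $f(E)$ depends only on $E\uh s$.
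\end{enumerate}
\end{definition}

In (3) we call $R$ a \emph{solution}. When $s=0$, a solution is a subtree on which $f$ is constant.

\begin{theorem}\label{thm:main}
For every Milliken system, the finite pigeonhole principle, the infinite pigeonhole principle, and the Milliken property are equivalent. If they hold, and the system, $S$, and $f$ are $Z$-computable, then every set of PA degree over $Z^{(n-s)}$ computes a solution.
\end{theorem}

\begin{theorem}\label{thm:cone}
Let $C\nTred Z$. In a $Z$-computable Milliken system with these properties, every $Z$-computable instance with $n=1$ has a solution $R$ such that $C\nTred R\oplus Z$.
\end{theorem}

\section{The finite pigeonhole principle}\label{sec:finite}

Fix a Milliken system. We begin with the consequence of the axioms that we use most.

\begin{lemma}\label{lem:factor}
Let $F$ be a finite subtree and $G$ a subtree following $F$. Suppose $D\leq G$ and $\ell(D^-)\leq\ell(F^-)<\ell(D)$. Put $D_0=D|\ell(F)$. Then $D_0\leq F$, and $D=D_0[F']$ for some $F'\in\Lift(F,G)$.
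\end{lemma}

\begin{proof}
Let $F_1=G\uh\hgt(F)$ and $m=\ell(F_1)$. As $m$ is the least level of $G$ above $\ell(F^-)$, we have $\ell(D^-)<\ell(F)\leq m\leq\ell(D)$. By (M2) and (M1), $D|m\leq F_1$ and $D|m\sqsubseteq D$. By (M3), $D_0\leq F$ and $D|m=D_0[F_1]$. By (M4), there is a lift $F'\leq G$ of $F_1$ with $D=(D|m)[F']=D_0[F']$.
\end{proof}

\begin{lemma}\label{lem:easy}
The Milliken property implies the infinite pigeonhole principle, which implies the finite one.
\end{lemma}

\begin{proof}
For the first implication, take $n=\hgt(F)$ and $s=n-1$, and extend the given coloring arbitrarily to all subtrees of $S$ of height $n$.

For the second, suppose that each $N\in L(S)$ above $\ell(F)$ has a coloring $c_N:\Lift_N(F,S)\to k$ for which no suitable $G$ exists. Apply the infinite principle to $\bigcup_N c_N$, giving $F$ itself any color, to obtain $R$. Let $G=R\uh(\hgt(F)+1)$. By (M2), $G^-|\ell(F)$ is a continuation of $F^-$ on the next level of $S$, and so equals $F$ by (M5). Hence $F\sqsubseteq G^-$, contradicting the choice of $c_{\ell(G)}$.
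\end{proof}

From here to the end of Section~\ref{sec:main}, assume the finite pigeonhole principle. We iterate it to get tall subtrees whose lower levels obey bounds that do not depend on the height.

\begin{definition}
Let $F$ be a non-empty initial part of an infinite subtree $X$, and let $\ell(F)=N_0<N_1<\cdots$ be levels of $X$. Let $G\leq X$ follow $F$.
\begin{enumerate}
\item $G$ is \emph{narrow} if $\ell(G\uh(\hgt(F)+i))<N_{i+1}$ for all $i\in\omega$ with $\hgt(F)+i\leq\hgt(G)$.
\item $G$ is a \emph{$j$-candidate} if $\hgt(G)=\hgt(F)+j$, $\ell(G)=N_j$, and either $j=0$ or $G^-$ is narrow.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:windows}
Given $X$, $F$, and $k\geq1$, the sequence $(N_j)$ can be chosen so that for all $j$, every $c:\Lift_{N_j}(F,X)\to k$ is constant on $\Lift_{N_j}(F,G)$ for some $j$-candidate $G$. The sequence is uniformly computable from $X$ and the system.
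\end{lemma}

\begin{proof}
For $j=0$, take $G=F$. Suppose $N_0,\ldots,N_j$ are defined. Let $H$ be the initial part of $X$ with $\ell(H)=N_j$, and let $\mathcal{E}=\Lift_{N_j}(F,X)$. Let $N_{j+1}$ be the least level given by the finite pigeonhole principle for $X$, $H$, and $k^{|\mathcal{E}|}$ colors. It can be found by exhaustive search.

Fix $c:\Lift_{N_{j+1}}(F,X)\to k$. Each $H'\in\Lift_{N_{j+1}}(H,X)$ induces a coloring $E\mapsto c(E[H'])$ of $\mathcal{E}$. So there is a $K\leq X$, with $H\sqsubseteq K^-$ and $\ell(K)=N_{j+1}$, such that all $H'\in\Lift_{N_{j+1}}(H,K)$ induce the same coloring $c'$. By induction, $c'$ is constant on $\Lift_{N_j}(F,G)$ for some $j$-candidate $G$. The subtree $G[K^-]\leq K$ is narrow. Let $\hat G\leq K$ be its continuation on level $N_{j+1}$. This is a $(j+1)$-candidate.

Let $E\in\Lift_{N_{j+1}}(F,\hat G)$ and $E_0=E|N_j$. Since $\hat G$ follows $G$, Lemma~\ref{lem:factor} gives $E_0\leq G$, so $E_0\in\Lift_{N_j}(F,G)$. Since $K$ follows $H$, the same lemma gives $E=E_0[H']$ for some $H'\in\Lift_{N_{j+1}}(H,K)$. Thus $c(E)=c'(E_0)$, which does not depend on $E$.
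\end{proof}

The infinite narrow subtrees form a computably bounded $\Pi^0_1$ class relative to $X$ and the system. By K\"onig's lemma, we have the following.
\begin{itemize}
\item[$(*)$] Let $\mathcal{D}\subseteq\Sc$. If every infinite narrow $Y$ has some $D\in\mathcal{D}$ with $D\leq Y$, then for all large $j$, every $j$-candidate $G$ has some $D\in\mathcal{D}$ with $D\leq G^-$.
\end{itemize}

\section{The Milliken property}\label{sec:main}

Fix an infinite subtree $S$, numbers $s<n$, and a $k$-coloring $f$ of the subtrees of $S$ of height $n$. Let $Z$ compute $S$, $f$, and the system.

\subsection{Forcing with finitely many stems}

\begin{definition}
Let $X\leq S$ be infinite, and $F$ a non-empty initial part of $X$.
\begin{enumerate}
\item A \emph{stem} is a pair $(E,g)$, where $E\leq F$, $\ell(E)=\ell(F)$, and $g$ is a $k$-coloring of the subtrees $D\leq E^-$ of height $n-1$.
\item A lift $F'$ of $F$ \emph{fits} $(E,g)$ if $f(D[F'])=g(D^-)$ for every $D\leq E$ of height $n$ with $\ell(D)=\ell(E)$.
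\item $(X,F,I)$ is a \emph{condition} if $I$ is a finite set of stems and every member of $\Lift(F,X)$ fits some member of $I$.
\end{enumerate}
\end{definition}

In a stem, $E^-$ is a proposed initial part of the solution, the top of $E$ may still be moved, and $g$ predicts colors. Since $F\in\Lift(F,X)$, a condition has at least one stem. We use two operations on conditions.

The first is \emph{shrinking} to an infinite $Y\leq X$ that follows $F$. Put $F_1=Y\uh\hgt(F)$, and replace $X$, $F$, and each $(E,g)$ by $Y$, $F_1$, and $(E[F_1],g)$. By (M3), a lift of $F_1$ fits $(E[F_1],g)$ exactly when it fits $(E,g)$. So the result is a condition.

The second is \emph{extension}. When discussing a condition $(X,F,I)$, we always take the sequence $(N_j)$ from Lemma~\ref{lem:windows} for $X$, $F$, and $|I|$ colors.

\begin{lemma}\label{lem:extend}
Let $(X,F,I)$ be a condition, let $j\geq1$, and let $H$ be the initial part of $X$ with $\ell(H)=N_j$. Suppose that for each $(E,g)\in I$ and each $j$-candidate $G$ we have chosen an $E^*\leq G$ that follows $E$, with $\ell(E^*)=N_j$ and $\hgt(E^*)>\hgt(E)$. If $n>1$, suppose also that $\hgt(E^*)=\hgt(E)+1$. Let $I^*$ consist of all stems $(E^*,g^*)$ with $E^*$ so chosen and $g^*$ extending the corresponding $g$. Then $(X,H,I^*)$ is a condition.
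\end{lemma}

\begin{proof}
Fix $H'\in\Lift(H,X)$. Color each $F'\in\Lift_{N_j}(F,X)$ by a member of $I$ that $F'[H']$ fits. By Lemma~\ref{lem:windows}, there are a $j$-candidate $G$ and a stem $(E,g)\in I$ such that
\begin{equation}\label{eq:fit}
F'[H']\text{ fits }(E,g)\text{ for all }F'\in\Lift_{N_j}(F,G).
\end{equation}
Let $E^*$ be the subtree chosen for $(E,g)$ and $G$. We need a $g^*\supseteq g$ such that $f(D[H'])=g^*(D^-)$ for every $D\leq E^*$ of height $n$ with $\ell(D)=N_j$. Consider such a $D$.

\case{1}{$\ell(D^-)\leq\ell(E^-)$.} Let $D_0=D|\ell(F)$. Since $E^*$ follows $E$, Lemma~\ref{lem:factor} gives $D_0\leq E$. Since $G$ follows $F$ and $\ell(E^-)\leq\ell(F^-)$, it also gives $D=D_0[F']$ for some $F'\in\Lift_{N_j}(F,G)$. By \eqref{eq:fit},
\[
f(D[H'])=f(D_0[F'[H']])=g(D^-).
\]

\case{2}{otherwise.} Then $D^-\neq\emptyset$, so $n>1$ and $E^*$ has exactly two levels above $\ell(E^-)$. These are the last two levels of $D$. By the uniqueness in (M5), $D$ is determined by $D^-$. As $D^-$ is not in the domain of $g$, we may set $g^*(D^-)=f(D[H'])$.

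\medskip
Any total $g^*\supseteq g$ with these values is as required.
\end{proof}

\subsection{A proof in $\ACA_0$}

An infinite $R\leq S$ is \emph{prehomogeneous} if, for $D\leq R$ of height $n$, $f(D)$ depends only on $D^-$.

\begin{lemma}\label{lem:prehom}
Every set of PA degree over $Z'$ computes a prehomogeneous $R\leq S$ with $R\uh s=S\uh s$.
\end{lemma}

\begin{proof}
Call a stem $(E,g)$ \emph{sound} if $f(D)=g(D^-)$ for all $D\leq E^-$ of height $n$. We build conditions $(X_t,F_t,I_t)$, with $(X_t\oplus Z)'\Tred Z'$, in which every stem $(E,g)$ is sound and has $\hgt(E^-)=s+t$.

\construction Let $X_0=S$ and $F_0=S\uh(s+1)$, and let $I_0$ consist of all stems of the form $(F_0,g)$. These are sound because $s<n$. By (M5), there is at most one $D\leq F_0$ of height $n$. Hence every lift of $F_0$ fits some member of $I_0$.

Suppose we have reached $(X,F,I)$. Ask whether there are a stem $b\in I$ and an infinite narrow $Y$ such that no member of $\Lift(F,Y)$ fits $b$. For each $b$, these $Y$ form a computably bounded $\Pi^0_1$ class relative to $X\oplus Z$. If one of the classes is non-empty, choose a member $Y$ by the low basis theorem, shrink to $Y$, and discard the stem corresponding to $b$. What remains is a condition with fewer stems, all still sound. Recompute $(N_j)$ and repeat.

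After finitely many repetitions we have a condition, again written $(X,F,I)$, for which all these classes are empty. By $(*)$, there is a $j\geq1$ such that for each $(E,g)\in I$ and each $j$-candidate $G$, some $F'\in\Lift(F,G^-)$ fits $(E,g)$. Let $E^*\leq G$ be a continuation of $E[F']$ on level $N_j$. Lemma~\ref{lem:extend} now gives the next condition. For each new stem, record as its \emph{parent} a stem of the previous stage from which it was obtained.

\verification Consider a new stem $(E^*,g^*)$ and a subtree $D\leq(E^*)^-=E[F']$ of height $n$. If $\ell(D)=\ell(F')$, then $f(D)=g(D^-)$ by (M3) and because $F'$ fits $(E,g)$. Otherwise $D\leq E^-$, and the same equation holds because $(E,g)$ is sound. So $(E^*,g^*)$ is sound.

Given a lowness index for $X$ over $Z$, the oracle $Z'$ decides whether each of the classes is empty, and finds a lowness index for $Y$. The other choices are made by search. Hence the finite sets $I_t$ and the parent map are $Z'$-computable. Every $I_t$ is non-empty, so every set of PA degree over $Z'$ computes a sequence $(E_t,g_t)\in I_t$ in which each term is the parent of the next.

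Then $E_t^-$ is a proper initial part of $E_{t+1}^-$, and $g_t\subseteq g_{t+1}$. So $R=\bigcup_tE_t^-$ is an infinite subtree, computable from the sequence, with $R\leq S$ and $R\uh s=S\uh s$. By soundness, it is prehomogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}, it remains to produce solutions from the finite pigeonhole principle. We use induction on $n-s$, for all $Z$. The case $n-s=1$ is Lemma~\ref{lem:prehom}.

Suppose $n-s>1$. By the low basis theorem, choose $Q\geq_{\mathrm T}Z'$ of PA degree over $Z'$ with $Q'\Tred Z''$. Let $R_1\Tred Q$ be given by Lemma~\ref{lem:prehom}. For $D\leq R_1$ of height $n-1$, let $f_1(D)$ be the common color of the continuations of $D$ in $R_1$. This coloring is $Q$-computable. By induction, every set of PA degree over $Q^{(n-1-s)}\equiv_{\mathrm T}Z^{(n-s)}$ computes a solution $R\leq R_1$ for $f_1$. As $f(E)=f_1(E^-)$ for $E\leq R$ of height $n$, this $R$ is a solution for $f$.
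\end{proof}

\begin{corollary}\label{cor:aca}
For each $n$, $\ACA_0$ proves that every Milliken system satisfying the finite pigeonhole principle has the Milliken property for height $n$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:prehom} is a recursion computable in $Z'$. It uses only arithmetical induction, K\"onig's lemma, and the low basis theorem, all available in $\ACA_0$. The lemma is applied at most $n$ times.
\end{proof}

\subsection{Cone avoidance for height 1}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Now $n=1$, so the function $g$ in a stem is a single color. We start from the condition $(X_0,F_0,I_0)$ above, use only conditions with $C\nTred X\oplus Z$, and no longer require soundness. We alternate two kinds of stages.

A stage of the first kind is carried out as in Lemma~\ref{lem:prehom}, with the cone avoidance basis theorem in place of the low basis theorem. It ensures that in each new stem $(E^*,g)$, all subtrees of height $1$ on the last level of $(E^*)^-$ have color $g$.

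A stage of the second kind treats a Turing functional $\Gamma$. For finite $D$, a computation $\Gamma^{D\oplus Z}(x)$ counts as convergent only if it queries no node above level $\ell(D)$. Given a condition $(X,F,I)$ and a stem $b=(E,g)\in I$, let
\[
\mathcal{D}_b(x,v)=\{D\leq X: D\text{ is finite, }D\text{ follows }E,\text{ and }\Gamma^{D\oplus Z}(x){\downarrow}=v\}.
\]
Call $b$ \emph{settled} if $\mathcal{D}_b(x,C(x))=\emptyset$ for some $x$. Settled stems remain settled under shrinking. Let $W_b$ be the set of $(x,v)\in\omega\times2$ such that every infinite narrow $Y$ has some $D\in\mathcal{D}_b(x,v)$ with $D\leq Y$. By K\"onig's lemma, $W_b$ is c.e.\ in $X\oplus Z$.

Suppose $(x,C(x))\notin W_b$ for some $x$ and some unsettled $b$. The witnesses $Y$ form a non-empty computably bounded $\Pi^0_1$ class relative to $X\oplus Z$. Shrink to one with $C\nTred Y\oplus Z$. This settles $b$. Recompute $(N_j)$ and the sets $W_b$, and repeat, at most $|I|$ times.

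Afterwards, for each unsettled $b$, the set $W_b$ contains the graph of $C$. Since $C\nTred X\oplus Z$, it also contains some pair $(x_b,1-C(x_b))$. By $(*)$, fix $j\geq1$ such that for each unsettled $b$ and each $j$-candidate $G$ there is a $D\in\mathcal{D}_b(x_b,1-C(x_b))$ with $D\leq G^-$. For a settled $b=(E,g)$, use $D=E[G\uh\hgt(F)]$ instead. In both cases let $E^*\leq G$ be a continuation of $D$ on level $N_j$, and apply Lemma~\ref{lem:extend}.

Treat every functional in this way, and choose any infinite sequence of stems in which each is the parent of the next. As before, it determines an infinite $R\leq S$. Consider the stage for $\Gamma$, just before the extension, and the stem $b=(E,g)$ through which the sequence passes. Then $R\leq X$ and $R$ follows $E$. If $b$ was settled, then for some $x$ no initial part of $R$ yields the output $C(x)$. If not, an initial part of $R$ yields the output $1-C(x_b)$ on input $x_b$. Hence $C\nTred R\oplus Z$.

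All stems in the sequence carry the same color $g$. Let $A$ be the set of levels of $R$ on which every $D\leq R$ of height $1$ has color $g$. This set is $R\oplus Z$-computable, and it is infinite by the stages of the first kind. By (M5), $R\oplus Z$ computes a subtree of $R$ with set of levels $A$, which is the desired solution.
\end{proof}

\section{Products of infinitely many trees}\label{sec:products}

Fix trees $T_0,T_1,\ldots$. A node of their product is a sequence $x\in\prod_iT_i(n)$ for some $n$, and nodes are restricted coordinatewise.

\subsection{Milliken's tree theorem for infinite products}

\begin{definition}
Let $\sigma\in T_i$ and $j\in\omega$. If $i\leq j$, every immediate successor of $\sigma$ in $T_i$ is \emph{required at step $j$}. If $i>j$, only the leftmost one is.

A \emph{strong subproduct} of height $\alpha\leq\omega$, with increasing levels $(a_j)_{j<\alpha}$, is a set $S=\bigcup_{j<\alpha}\prod_iS_i(j)$, where $S_i(j)\subseteq T_i(a_j)$, such that for all $i$:
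\begin{enumerate}
\item $S_i(0)$ is a singleton;
\item if $j+1<\alpha$, restriction to length $a_j+1$ is a bijection from $S_i(j+1)$ onto the successors of nodes of $S_i(j)$ that are required at step $j$.
\end{enumerate}
\end{definition}

Thus $S_i(j)$ is a singleton for $j\leq i$, and every level of $S$ is finite. When $\alpha=\omega$, the set $\bigcup_{j\geq i}S_i(j)$ is a strong subtree of $T_i$ with levels $a_i,a_{i+1},\ldots$. Some convention for the trees that have not begun to split is necessary, since otherwise one could color a subproduct of height $2$ by the direction taken in $T_1$ at its first level.

\begin{theorem}[Milliken's tree theorem for infinite products]\label{thm:product}
For every $n\geq1$ and every finite coloring of the strong subproducts of height $n$, there is an infinite strong subproduct all of whose strong subproducts of height $n$ have the same color.
\end{theorem}

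The strong subproducts of height $1$ are the single nodes, so this includes Theorem~\ref{thm:hl}. Let $T$ be the unique strong subproduct with levels $a_j=j$. It is a forest. Let $\Sc$ be the family of finite strong subproducts contained in $T$, ordered by inclusion. By Theorem~\ref{thm:main}, the following two lemmas prove Theorem~\ref{thm:product}.

\begin{lemma}
$\Sc$ is a Milliken system.
\end{lemma}

\begin{proof}
(M1) is immediate. For (M2), note that a strong subproduct is closed under restriction to its own levels. Also, the condition defining the top of $E$ concerns only restrictions to length $\ell(E^-)+1$, and it makes this restriction injective. So $E|m$ is a strong subproduct contained in $F$, with $E|m\sqsubseteq E$.

For (M3), if $F\sqsubseteq F'$ then restriction is a bijection between their tops in each coordinate. It preserves, in both directions, being a product and the condition just mentioned.

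For (M4), extend each node in each coordinate of $\tp(F)$ to a node in the same coordinate of $H$ on level $\ell(E')$. Use the extension supplied by $E'$ whenever there is one. The product of these extensions is the top of the required $F'$.

For (M5), if $E=\emptyset$, take any node of $H$ on level $m$; the first level of $H$ has only one. Otherwise, the top of $E$ occurs at some step $j$ of $E$ and at some step $j'\geq j$ of $H$. A successor required at step $j$ is also required at step $j'$. It therefore has an extension in the same coordinate of $H$ on every later level of $H$, and exactly one on the next. Choosing one extension of each required successor gives a continuation, and every continuation arises this way.
\end{proof}

\begin{lemma}\label{lem:productfp}
$\Sc$ satisfies the finite pigeonhole principle.
\end{lemma}

\begin{proof}
We use the following finite form of the Halpern--L\"auchli theorem, from~\cite[Section~3.4]{ACDMP}. Given finitely many trees and $k\geq1$, there is a level $N$ such that for every $k$-coloring of the product of their $N$th levels, the trees have strong subtrees of height $2$, with roots on a common level and leaves on level $N$, whose product of leaves is monochromatic.

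Let $S$ be an infinite strong subproduct and $F=S\uh(r+1)$. For $i\leq r$ and $\sigma\in S_i(r)$, let $U_{i,\sigma}$ be the set of extensions of $\sigma$ in $\bigcup_{j\geq r}S_i(j)$. These are finitely many strong subtrees with common levels. Regard them as trees, and let $N\in L(S)$ be the level provided for them above. For $i>r$, let $p_i$ be the path through the $i$th coordinate of $S$ that takes the leftmost successor at every level of $S$.

A choice of one node on level $N$ from each $U_{i,\sigma}$, together with the nodes of the $p_i$ on level $N$, determines a member of $\Lift_N(F,S)$. So a $k$-coloring of $\Lift_N(F,S)$ induces a coloring of these choices. Take strong subtrees of height $2$ for the induced coloring. Form $G$ by adding two levels to $F^-$, using their roots and leaves in the coordinates $i\leq r$, and the nodes of $p_i$ in the coordinates $i>r$. Then $G$ is a strong subproduct of $S$ with $F\sqsubseteq G^-$. The members of $\Lift_N(F,G)$ correspond to choices of one leaf for each $(i,\sigma)$, so they all have the same color.
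\end{proof}

\subsection{Some consequences}

Laver's theorem follows at once. Given perfect trees, choose $0=b_0<b_1<\cdots$ so that for $i\leq j$, each node of $T_i(b_j)$ has at least two extensions in $T_i(b_{j+1})$. Then apply Theorem~\ref{thm:hl} to the trees obtained by keeping only these levels.

Next is the analogue of Milliken's theorem on colorings of infinite subtrees~\cite{Mil81}. Borel refers to the product topology on the subsets of $T$.

\begin{corollary}
For every finite Borel coloring of the infinite strong subproducts of $T$, there is an infinite strong subproduct all of whose infinite strong subproducts have the same color.
\end{corollary}

\begin{proof}
By the abstract Ellentuck theorem~\cite[Section~5.1]{Tod}, this holds in any closed space satisfying the axioms A.1--A.4 listed there. Take $r_n(S)=S\uh n$, and let $E\leq_{\mathrm{fin}}F$ mean that $E\subseteq F$ and $\ell(E)=\ell(F)$. The space is closed, A.1 and A.2 are immediate, and A.3(1) follows from (M5). Suppose now that $E\leq_{\mathrm{fin}}S\uh n$.

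For A.4, let $F=S\uh(n+1)$ and let $E^+$ be the continuation of $E$ in $F$. Given a coloring of the continuations of $E$, color each $F'\in\Lift(F,S)$ as $E^+[F']$ is colored. The infinite pigeonhole principle gives an $R$ with $R\uh n=S\uh n$, and $R$ follows $F$ as in Lemma~\ref{lem:easy}. By Lemma~\ref{lem:factor}, every continuation of $E$ in $R$ has the form $E^+[F']$ with $F'\in\Lift(F,R)$. So they all have the same color.

For A.3(2), let $A\subseteq S$ be an infinite strong subproduct beginning with $E$. We need an $R\subseteq S$ with $R\uh n=S\uh n$, such that every strong subproduct of $R$ beginning with $E$ lies in $A$. If $E=\emptyset$, take $R=A$. Otherwise, for $j\geq n$, put step $j$ of $R$ on the level of step $j$ of $A$. In each coordinate, extend each required successor within $A$ if possible, and within $S$ if not. The successors of the top of $E$ that are required to continue $E$ are extended within $A$. From step $n$ on, $R$ and $A$ require the same successors. So all nodes of $R$ above these successors stay within $A$, as needed.
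\end{proof}

Laver~\cite{Laver} deduced from his theorem that a bounded sequence of continuous functions on the Hilbert cube has a subsequence converging uniformly on a product of perfect sets. Because our trees may branch arbitrarily fast, the sets can be made large.

\begin{corollary}
Let $f_n:[0,1]^\omega\to[0,1]$ be continuous for $n\in\omega$. There are compact sets $P_i\subseteq[0,1]$, each of packing dimension $1$, such that a subsequence of $(f_n)$ converges uniformly on $\prod_iP_i$.
\end{corollary}

\begin{proof}
Choose $0=b_0<b_1<\cdots$ with $b_{n+1}\geq nb_n$, such that for $n\geq1$, $f_n$ varies by at most $2^{-n}$ on every product of intervals of length $2^{-b_n}$. Let each $T_i$ be the tree whose $n$th level consists of the closed dyadic intervals of length $2^{-b_n}$. An infinite strong subproduct then determines a product of compact sets.

Given $S$ and $s\geq1$, let $F=S\uh(s+1)$. Color each member of $\Lift_n(F,S)$ by the list, indexed by $\tp(F)$, of the values of $f_n$ at the lower corners of its top nodes, rounded down to multiples of $2^{-s}$. Let $R$ be given by the infinite pigeonhole principle. By Lemma~\ref{lem:factor}, each node of $R$ beyond its first $s$ levels lies in the top of a member of $\Lift(F,R)$. So for any two such levels $n$ and $m$, we have $|f_n-f_m|\leq3\cdot2^{-s}$ on the product determined by $R$.

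Apply this successively for $s=1,2,\ldots$. Stage $s$ preserves the first $s$ levels, so the subproducts converge to an infinite strong subproduct. The $f_n$ indexed by its levels converge uniformly on the corresponding product $\prod_iP_i$. For infinitely many $n$, a non-empty relatively open subset of $P_i$ meets at least $2^{b_{n+1}-b_n}$ dyadic intervals of length $2^{-b_{n+1}}$. It therefore has upper box dimension $1$. A compact subset of $[0,1]$ with this property has packing dimension $1$ (see~\cite[Chapter~3]{Fal}).
\end{proof}

\subsection{Failure of the dense matrix form}

Let every $T_i$ be $2^{<\omega}$, and let $\pi=(\sigma_i)_{i\in\omega}$ be a sequence of binary strings of arbitrary lengths. An \emph{$m$-$\pi$-dense matrix} is a product $\prod_iP_i$ of non-empty subsets of $2^N$, for a single $N\geq m$, such that every extension of $\sigma_i$ of length $m$ has an extension in $P_i$. For finitely many trees, every finite coloring has a $\pi$ with monochromatic $m$-$\pi$-dense matrices for all $m$ (see~\cite[Section~3.1]{ACDMP}).

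\begin{theorem}\label{thm:dense}
There is a computable $f:\bigcup_N(2^N)^\omega\to2$ such that for every $\pi$ there is an $m$ for which no $m$-$\pi$-dense matrix is monochromatic.
\end{theorem}

\begin{proof}
For $x\in(2^N)^\omega$, let $f(x)$ be the parity of the number of $i$ with $0<i<N$ such that
\[
x_0(i)\,x_0(i+1)\cdots x_0(N-1)\;<_{\mathrm{lex}}\;x_i(0)\,x_i(1)\cdots x_i(N-i-1).
\]
Given $\pi$, let $i=|\sigma_0|+1$ and $m=i+|\sigma_i|+2$. In an $m$-$\pi$-dense matrix, choose $x$ so that $x_0$ extends $\sigma_0\,0\,\sigma_i\,01$ and $x_i$ extends $\sigma_i00$. Obtain $y$ from $x$ by replacing $x_i$ with a member of $P_i$ extending $\sigma_i1$. The comparison with index $i$ fails for $x$ and holds for $y$. No other comparison involves coordinate $i$, so $f(x)\neq f(y)$.
\end{proof}

\subsection{Lower bounds}

\begin{statement}
$\IMTT^n$ is the restriction of Theorem~\ref{thm:product} to height $n$. An instance consists of the sequence of trees, with lists of their levels, and a finite coloring of the strong subproducts of $T$ of height $n$.
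\end{statement}

For Laver's theorem, we take the coloring in an instance to depend on finitely many coordinates on each level, and to be given by a table for each level. Recall that a function $h$ is \emph{DNC relative to $X$} if $h(e)\neq\Phi^X_e(e)$ for all $e$. No such function is $X$-computable.

\begin{theorem}\label{thm:lower}
For each $n\geq1$, there is a computable instance of $\IMTT^n$, with binary trees and two colors, such that the sequence of levels of every solution is DNC relative to $\emptyset^{(n)}$.
\end{theorem}

\begin{proof}
By the limit lemma, there is a total computable $\psi$ such that
\[
\lim_{m_1}\cdots\lim_{m_n}\psi(e,m_1,\ldots,m_n)=\Phi_e^{\emptyset^{(n)}}(e)
\]
whenever the right side converges. Let $E$ be a strong subproduct with levels $\vec m=(m_1,\ldots,m_n)$ and root $x$. Put
\[
f(E)=\sum_e x_e(\psi(e,\vec m))\bmod 2,
\]
where $e$ ranges over the numbers below $m_1$ with $\psi(e,\vec m)<m_1$.

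Let $S$ be a solution with levels $(a_j)$, and suppose $\Phi_e^{\emptyset^{(n)}}(e)=a_e$. Choose levels $m_1<\cdots<m_n$ of $S$ with $m_1>a_e\geq e$ and $\psi(e,\vec m)=a_e$. Coordinate $e$ of $S$ splits at level $a_e$. So $S$ has nodes $x$ and $y$ on level $m_1$ that differ only in coordinate $e$, with $x_e(a_e)\neq y_e(a_e)$. By (M5), both are roots of strong subproducts of $S$ with levels $\vec m$. These receive different colors, a contradiction.
\end{proof}

\begin{corollary}
For each $n\geq1$, every computable instance of $\IMTT^n$ has a $\Delta^0_{n+2}$ solution, and some computable instance has no $\Delta^0_{n+1}$ solution. Moreover, $\IMTT^n$ is provable in $\ACA_0$, and for $n\geq3$ it is equivalent to $\ACA_0$ over $\RCA_0$.
\end{corollary}

\begin{proof}
The bounds follow from Theorems~\ref{thm:main} and~\ref{thm:lower}. The Halpern--L\"auchli theorem for finitely many trees is provable in $\ACA_0$ by~\cite[Section~4.1]{ACDMP}, hence so is Lemma~\ref{lem:productfp}, and Corollary~\ref{cor:aca} applies. Colorings that depend only on the levels give Ramsey's theorem for $n$-tuples, which implies $\ACA_0$ for $n\geq3$ by Jockusch~\cite{Joc}.
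\end{proof}

\begin{corollary}
Laver's theorem and $\IMTT^1$ are provable in $\ACA_0$, admit cone avoidance, and are not provable in $\WKL_0$. In particular, neither implies $\ACA_0$ over $\RCA_0$.
\end{corollary}

\begin{proof}
Our derivation of Laver's theorem from $\IMTT^1$ is effective, so the upper bounds follow from the previous corollary and Theorem~\ref{thm:cone}. For the lower bound, the coloring in Theorem~\ref{thm:lower} with $n=1$ is also an instance of Laver's theorem. The same argument shows that in any solution, the map sending $e$ to the first splitting level of $U_e$ is DNC relative to $\emptyset'$. So both statements fail in an $\omega$-model of $\WKL_0$ consisting of low sets.
\end{proof}

\section{Trees with a successor operation}\label{sec:successor}

Balko, Chodounsk\'y, Dobrinen, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il, and Zucker~\cite{BCD} proved a Ramsey theorem for monoids of tree embeddings. It generalizes the Carlson--Simpson theorem and Milliken's theorem for regular trees, and they use it to reprove Zucker's theorem~\cite{Zuc} on big Ramsey degrees. Such monoids give Milliken systems.

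Let $T$ be a forest. Let $\Mc$ be a monoid of injections $e:T\to T$, closed under pointwise limits, that preserve the ancestor relation and send each $T(n)$ into a single level $T(\tilde e(n))$. Put $\tilde e(-1)=-1$. Say that $e$ \emph{skips only} $m$ if the range of $\tilde e$ omits $m$ and no other level. Assume:
\begin{itemize}
\item[(a)] for $x\in T(n)$, the node $e(x)|(\tilde e(n-1)+1)$ depends only on $x$ and the restriction of $e$ to $T\uh n$, and is an injective function of $x$;
\item[(b)] if $\tilde e(n)>\tilde e(n-1)+1$, then $e$ agrees on $T\uh(n+1)$ with some $e_2\circ e_1$, where $e_1,e_2\in\Mc$ and $e_2$ skips only $\tilde e(n)-1$;
\item[(c)] for every $m$, some member of $\Mc$ skips only $m$.
\end{itemize}
By (a) and induction, the restriction of $e$ to $T\uh n$ is determined by its range. Let $\Sc_\Mc$ be the family of these ranges. Declare $e(e'(T\uh m))\leq e(T\uh n)$ whenever $e,e'\in\Mc$ and $e'(T\uh m)\subseteq T\uh n$. The infinite subtrees are then the ranges of the members of $\Mc$.

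\begin{lemma}\label{lem:monoid}
$\Sc_\Mc$ is a Milliken system.
\end{lemma}

\begin{proof}
(M1) is immediate. If $e(T\uh(n+1))\sqsubseteq e'(T\uh(n+1))$, then by (a), $e$ and $e'$ agree on $T\uh n$ and $e'(x)$ extends $e(x)$ for $x\in T(n)$. This gives (M3).

The members of $\Mc$ preserve lifts and commute with restriction to levels, so it suffices to check the other axioms inside $T$ itself. Comparing with the identity in (a), a map that skips only $m$ fixes $T\uh m$ and sends each node of $T(m)$ to one of its children. So (b) lowers the top of a subtree by one level, injectively, and repeating it gives (M2). Composing the maps $e_2$ used along the way gives the lift needed in (M4). For (M5), a subtree $e(T\uh n)$ has the continuation $e(T\uh(n+1))$. Lower its top to level $\tilde e(n-1)+1$ by (b), and then raise it to the desired level by (c). Uniqueness on level $\tilde e(n-1)+1$ is (a).
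\end{proof}

The $(\mathcal{S},\Mc)$-trees of~\cite{BCD} are closed monoids of this kind. Property (a) holds because their maps preserve an injective successor operation, (b) is their decomposition axiom, and (c) for $m\geq1$ follows from their duplication axiom. If (c) fails for $m=0$, then by (a) and (b) every map fixes $T(0)$. One may then assume $s\geq1$, in which case the proof of Theorem~\ref{thm:main} never uses a continuation of $\emptyset$.

The main theorem of~\cite{BCD} reads as follows. Let $\Mc^s$ be the set of $e\in\Mc$ that fix $T\uh s$ pointwise. For every $r\geq1$ and every finite coloring of the restrictions to $T\uh(s+r)$ of members of $\Mc^s$, there is an $e\in\Mc^s$ such that the restrictions of all $e\circ e'$, for $e'\in\Mc^s$, have the same color.

\begin{corollary}
If $\Sc_\Mc$ and the coloring are computable, then every set of PA degree over $\emptyset^{(r)}$ computes such an $e$. The Ramsey theorem for trees with a successor operation holds in every $\omega$-model of $\ACA_0$ containing $\Sc_\Mc$.
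\end{corollary}

\begin{proof}
The case $r=1$ is the infinite pigeonhole principle for $S=T$. It transfers to every infinite subtree by composition with a member of $\Mc$. Now apply Lemma~\ref{lem:monoid} and Theorem~\ref{thm:main}, with $n=s+r$. Here we take a presentation of $\Sc_\Mc$ to include the finite maps themselves, so that $e$ is computable from its range.
\end{proof}

\section{Open Questions}\label{sec:open}

For finite products, Milliken's theorem for height $2$ admits cone avoidance~\cite{ACDMP}. We have not obtained this for infinite products. The proof in~\cite{ACDMP} goes through strong cone avoidance for height $1$, whereas our construction uses the computability of the coloring when it discards a stem.

\begin{question}
Does $\IMTT^1$ admit strong cone avoidance? Does $\IMTT^2$ admit cone avoidance? Is the same true of every computable Milliken system with the Milliken property?
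\end{question}

Laver's theorem is now known to lie strictly between $\RCA_0$ and $\ACA_0$, which invites comparison with the other principles in that range.

\begin{question}
Does Ramsey's theorem for pairs imply Laver's theorem over $\omega$-models?
\end{question}

Finally, Theorem~\ref{thm:main} concerns theorems that produce a single color. It does not apply directly to a structure that is known only to have finite big Ramsey degrees.

\begin{question}
Suppose a decidable homogeneous structure in a finite relational language has finite big Ramsey degrees. Does every computable instance of its big Ramsey theorem have an arithmetical solution?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P.~A. Cholak, D.~D. Dzhafarov, B.~Monin, and L.~Patey, \emph{Milliken's tree theorem and its applications: a computability-theoretic perspective}, arXiv:2007.09739.

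\bibitem{ALMP} P.-E. Angl\`es d'Auriac, L.~Liu, B.~Mignoty, and L.~Patey, \emph{Carlson--Simpson's lemma and applications in reverse mathematics}, Ann. Pure Appl. Logic \textbf{174} (2023).

\bibitem{BCD} M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y, J.~Ne\v{s}et\v{r}il, and A.~Zucker, \emph{Ramsey theorem for trees with successor operation}, arXiv:2311.06872.

\bibitem{CS} T.~J. Carlson and S.~G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. \textbf{53} (1984), 265--290.

\bibitem{CDT} P.~Cholak, N.~Dobrinen, and H.~Towsner, \emph{The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$}, arXiv:2606.30885.

\bibitem{Fal} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{HL} J.~D. Halpern and H.~L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.

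\bibitem{HM} N.~Hindman and R.~McCutcheon, \emph{One sided ideals and Carlson's theorem}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{Joc} C.~G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic \textbf{37} (1972), 268--280.

\bibitem{JS1} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{JS2} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{Degrees of members of $\Pi^0_1$ classes}, Pacific J. Math. \textbf{40} (1972), 605--616.

\bibitem{Kar} N.~Karagiannis, \emph{A combinatorial proof of an infinite version of the Hales--Jewett theorem}, J. Comb. \textbf{4} (2013).

\bibitem{Laver} R.~Laver, \emph{Products of infinitely many perfect trees}, J. London Math. Soc. (2) \textbf{29} (1984), 385--396.

\bibitem{LP} L.~Liu and L.~Patey, \emph{The reverse mathematics of the Ordered Variable Word theorem}, arXiv:2606.12962.

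\bibitem{Mil79} K.~R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A \textbf{26} (1979), 215--237.

\bibitem{Mil81} K.~R. Milliken, \emph{A partition theorem for the infinite subtrees of a tree}, Trans. Amer. Math. Soc. \textbf{263} (1981), 137--148.

\bibitem{Moore} J.~T. Moore, \emph{The method of forcing}, arXiv:1902.03235.

\bibitem{Patey} L.~Patey, \emph{The first-order part of the Ordered Variable Word theorem}, arXiv:2610.27643.

\bibitem{Tod} S.~Todorcevic, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Zuc} A.~Zucker, \emph{On big Ramsey degrees for binary free amalgamation classes}, Adv. Math. \textbf{408} (2022).

\end{thebibliography}

\end{document}
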